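\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\mm{\mathfrak m}
\newcommand\up[2]{{#1}^{\langle #2\rangle}}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Attainable minimal presentation cardinalities]{The attainable minimal presentation cardinalities of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cardinality $\eta$ of a minimal presentation of a numerical semigroup of multiplicity $m$ is constant on the interior of each face of the Kunz polyhedron $P_m$. We determine exactly which values it takes, for every sufficiently large $m$. For fixed embedding dimension $e\ge4$, we show that the largest value of $\eta$, and of every higher Betti number, has order $m^{(e-3)/(e-2)}$. For $e=4$, we prove the conjectured sharp bound $\eta\le 2+2\sqrt m$.
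\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $S\subseteq\NN$ with finite complement. Its least positive element $m$ is its \emph{multiplicity}, its number $e$ of minimal generators is its \emph{embedding dimension}, and $r=m-e$ is its \emph{embedding codimension}. The \emph{Ap\'ery set}
\[
\Ap(S)=S\setminus(m+S)
\]
has one element in each class modulo $m$. All minimal presentations of $S$ have the same cardinality $\eta(S)$. This is the first of the Betti numbers $\beta_1(S),\dots,\beta_{e-1}(S)$ of the semigroup algebra, and the last is the type of $S$.

Gomes, O'Neill and Torres D\'avila \cite[Section~5]{GOT} proved that $\eta$ is constant on the interior of each face of the Kunz polyhedron $P_m$, and asked which values occur for a given $m$. Their theorem has since been extended to all Betti numbers \cite{BGMOS}, but less is known about the values. Elmacioglu et al.\ \cite{EHOOP} proved $\eta\ge\binom e2-r$, realized many values, and conjectured that $\eta\le2+2\sqrt m$ when $e=4$. The general upper bound is that of Elias, Robbiano and Valla \cite{ERV}, which has order $m^{(e-2)/(e-1)}$ for fixed $e$. Moscariello and Sammartano \cite{MS} showed that it is attained when $e$ is large compared to $r$, and is not attained when $e\ge 4$ is fixed and $m$ is large. They conjectured the latter statement for the type. See \cite{MSopen} for a survey, and \cite{Chomicz} for a recent comparison of $\eta$ with the type when $e=4$.

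This paper has three main results.
\begin{itemize}
\item We answer the question of \cite{GOT} for all sufficiently large $m$: the attainable cardinalities are the positive integers in
\[
\bigcup_{r=0}^{m-2}\Big(\binom{m-r}{2}-r+T_r\Big),
\]
where $T_r$ is an explicit union of intervals (Sections~\ref{sec:gaps} and~\ref{sec:construct}). As a consequence, about $\frac35(\frac92)^{1/3}m^{5/3}$ values below $\binom m2$ are missing.
\item For fixed $e\ge4$, the maximum of each $\beta_i(S)$ has order exactly $m^{(e-3)/(e-2)}$ (Section~\ref{sec:fixed}). This lowers the exponent of \cite{ERV} to the correct one and proves the conjecture of \cite{MS} on the type.
\item If $e=4$, then $\eta\le2+2\sqrt m$, as conjectured in \cite{EHOOP} (Section~\ref{sec:four}).
\end{itemize}
For the finitely many remaining multiplicities, we prove only that every attainable cardinality lies in the displayed set. The third result uses the computer verification in \cite{EHOOP} for $m\le42$.

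\section{Background}

Fix a field $\Bbbk$ and $S=\langle m,n_1,\dots,n_{e-1}\rangle$. Let $P=\Bbbk[x_1,\dots,x_{e-1}]$, with homogeneous maximal ideal $\mm$, and identify monomials with factorizations avoiding $m$. Let $I\subseteq\mm^2$ be spanned by the factorizations of elements outside $\Ap(S)$, together with the differences of two factorizations of one Ap\'ery element. Then $A=P/I$ is the quotient of $\Bbbk[S]$ by its monomial of degree $m$, so $\beta_i(S)=\beta_i^P(A)$. In particular, $\eta(S)=\dim I/\mm I$, and $\beta_{e-1}(S)$ counts the maximal elements of $\Ap(S)$ under divisibility. If Ap\'ery elements factor uniquely, then $I$ is a monomial ideal whose generators are the outer Betti elements of \cite{GOT}.

We use Macaulay's theorem \cite[Section~4.2]{BH}: a standard graded algebra of dimension $h$ in degree $d$ has dimension at most $\up hd$ in degree $d+1$. It is well known that $\up hd$ is non-increasing in $d$.

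Fix a term order. The least factorizations of the Ap\'ery elements form a set $D\subset\NN^{e-1}$, closed under taking divisors, that maps bijectively to $\ZZ_m$. We call $D$ a \emph{staircase} of $S$ (it is an $L$-shape in the language of \cite{Chomicz}), and we call the minimal monomials outside $D$ its \emph{corners}. The corners generate the initial ideal of $I$, so
\begin{equation}\label{eq:semicont}
\beta_i(S)\le\beta_i^P(P/\operatorname{in}I).
\end{equation}
Write $\equiv$ for congruence of values modulo $m$. The following is standard for such tilings; compare \cite{FFZ}.

\begin{lemma}\label{l:corner}
A corner is coprime to every other corner, and every element of $D$, congruent to it. In particular, at most one corner has full support, and such a corner is congruent to the monomial $1$.
\end{lemma}

\begin{proof}
Cancelling a common variable would give distinct congruent elements of $D$.
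\end{proof}

\section{Gaps among minimal presentation cardinalities}\label{sec:gaps}

In this section, we restrict the possible values of $\eta$ in embedding codimension $r$.

\begin{notation}
Intervals consist of integers. Let
\[
B(n)=\tbinom{n+1}2,\quad C(n)=\tbinom{n+2}3,\quad Q(n)=\lfloor n^2/4\rfloor,\quad b(n,w)=C(n)-wn,
\]
and note that $B(i+j)=B(i)+B(j)+ij$. Write $r=B(t)+s$ with $0\le s\le t$, so that $\up r2=C(t)+B(s)$, and put $u=t-s$ and $M=\max(s,u)$. Lastly, let
\[
\tau(S)=\eta(S)-\tbinom e2+r.
\]
\end{notation}

\begin{defn}\label{d:T}
Let $\varepsilon=1$ if $u\ge s$, and $\varepsilon=0$ otherwise. For $0\le k<\lfloor M/2\rfloor$, put $N=t-M+k$, and let $L_k$ be the set of $\ell\in[0,B(N)+B(k-\varepsilon)]$ such that
\[
\ell\ge Q(N)\qquad\text{or}\qquad 0\le\ell-l(N-l)\le B(k)+B(l)\ \text{ for some }0\le l<\lfloor N/2\rfloor.
\]
Define
\[
T_r=\big[0,\up r2-Q(M)\big]\ \cup\bigcup_{0\le k<\lfloor M/2\rfloor}\big(\up r2-k(M-k)-L_k\big).
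\]
\end{defn}

\begin{example}
For $r\le5$ we have $T_r=[0,\up r2]$. The first gap is in $T_6=[0,8]\cup\{10\}$, and $T_{10}=[0,17]\cup\{20\}$. For $m=4$ and $m=5$, the formula in the introduction gives $\{1,2,3,6\}$ and $\{1,2,3,5,6,10\}$, the lists found in \cite{GOT}.
\end{example}

\begin{thm}\label{t:gaps}
Every numerical semigroup $S$ of embedding codimension $r$ has $\tau(S)\in T_r$.
\end{thm}

The proof compares $S$ with graphs. Here a \emph{graph} $\Gamma$ is a set of quadratic monomials, called edges, whose variables are the vertices; squares are loops. The \emph{degree} of a vertex is the number of edges it divides. A \emph{triangle} is a cubic monomial all of whose quadratic divisors are edges, and $\tau(\Gamma)$ is the number of triangles. The first $r$ monomials in the list $x_1^2,x_1x_2,x_2^2,x_1x_3,\dots$ form a graph with $\up r2$ triangles. (Gaps of a similar shape occur among triangle counts of simple graphs on a given number of vertices \cite{KM}.)

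Given a set $K$ of $n$ vertices, we write $w$ for the number of quadratic monomials inside $K$ that are not edges, and $J$ for the number of edges not inside $K$. We will use the identity
\begin{equation}\label{eq:identity}
b(n-1,l)+B(n-w+l)-l=b(n,w)+\tbinom{w-l}2.
\end{equation}

\begin{lemma}\label{l:upper}
Fix a graph and a set $K$ as above.
\begin{enumerate}[(a)]
\item Deleting a vertex of degree $d$ destroys at most $B(d)$ triangles. Hence at most $B(J)$ triangles are not inside $K$.
\item At most $b(n,w)+\binom w2$ triangles are inside $K$.
\item If exactly $l$ of the $w$ non-edges avoid a vertex $v\in K$, then at most $b(n,w)+\binom{w-l}2+B(l)$ triangles are inside $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle $vab$ is determined by a multiset of two neighbors of $v$, which gives~(a). Each non-edge divides $n$ cubics, and two non-edges divide at most one common cubic, which gives~(b). For~(c), apply (b) to $K\setminus v$ and (a) to $v$, and use \eqref{eq:identity}.
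\end{proof}

Suppose $\Gamma$ has $r$ edges, and let $(n,\mu)$ be either $(t,u)$ or $(t+1,s)$. The \emph{defect} of an $n$-set $K$ is $k=\min(w,J)$. Thus $(w,J)=(k,s+k)$ if $n=t$, and $(w,J)=(u+1+k,k)$ if $n=t+1$. In both cases Lemma~\ref{l:upper} and a direct computation give
\begin{equation}\label{eq:top}
\tau(\Gamma)\le b(n,w)+\tbinom w2+B(J)=\up r2-k(\mu-k).
\end{equation}

\begin{lemma}\label{l:stable}
If $\Gamma$ has $r$ edges, at least $n$ vertices, and $\tau(\Gamma)>\up r2-Q(\mu)$, then some $n$-set has defect less than $\lfloor\mu/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{eq:top}, no $n$-set in such a graph has defect $\lfloor\mu/2\rfloor$ or $\lceil\mu/2\rceil$. We use the compressions familiar from the Kruskal--Katona theorem. Order the vertices. For $x$ before $y$, form $\Gamma'$ by replacing each edge $ya$ with $a\ne x,y$ by $xa$ unless $xa$ is already an edge, and replacing the edges among $x^2,xy,y^2$ by equally many initial terms of this list. Sorting cubics by their part in the other variables shows $\tau(\Gamma')\ge\tau(\Gamma)$. We induct on the sum of the indices of the variables in all edges.

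Suppose first that $\Gamma$ is fixed by all compressions, and let $d_j$ be the number of edges $x_ix_j$ with $i\le j$. Then $\tau(\Gamma)=\sum_jB(d_j)$, and for some $T$ we have $d_j=j$ for $j\le T$ and $T\ge d_{T+1}\ge d_{T+2}\ge\cdots$. If $d_{T+2}>0$, move one edge from the last vertex with $d_j>0$ to $x_{T+1}$. This preserves the form of $\Gamma$ and increases $\tau$. When no move remains, the first $n$ vertices have defect $0$. Their defect changes by at most $1$ in each move and never equals $\lfloor\mu/2\rfloor$, so it was less than $\lfloor\mu/2\rfloor$ from the start.

Now suppose $\Gamma'\ne\Gamma$. By induction, some $K$ has defect $k'\le\mu/2-1$ in $\Gamma'$. Its defect $k$ in $\Gamma$ is no larger unless $x\in K$ and $y\notin K$, so assume this. Exchanging $x$ and $y$ in $\Gamma$ does not change $\Gamma'$, so we may also assume $K$ contains at least as many edges of $\Gamma$ as $(K\setminus x)\cup y$. Suppose $k\ge\lfloor\mu/2\rfloor$. Then $h=k-\mu/2\ge1$ and $k-k'\ge h+1$.

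In $\Gamma$, write $w=w_0+w_1$, where $w_1$ non-edges inside $K$ involve $x$, and let $d$ be the degree of $y$ inside $K\cup y$. Each of the $k-k'$ edges that $K$ gains is a non-edge at $x$ and comes from an edge at $y$, so $w_1,d\ge h+1$. Also $d\le n-w_1+1$, whence
\[
w_0+J-d\ge w+J-n-1=2h-1\ge h.
\]
Lemma~\ref{l:upper}(a) and~(c) now give
\begin{align*}
\tau(\Gamma)&\le b(n,w)+\tbinom{w_1}2+B(w_0)+B(d)+B(J-d)\\
&=\up r2-k(\mu-k)-w_0(w_1-1)-d(J-d)\\
&\le\up r2-k(\mu-k)-h^2=\up r2-\mu^2/4,
\end{align*}
a contradiction.
\end{proof}

Ap\'ery elements may have several factorizations, so we need a wider class of objects.

\begin{defn}
Fix disjoint nonempty sets of quadratic monomials, called \emph{classes}, such that distinct monomials in a class are coprime. The associated \emph{binomial space} $V\subseteq P_2$ is spanned by the monomials in no class and the differences of monomials in one class. Let $\tau(V)=\dim P_3/P_1V$.

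For a set $K$ of $n$ variables, setting the other variables to zero sends $V$ to the binomial space $V_K$ of classes lying entirely inside $K$. Define $w$, $J$ and the defect of $K$ as before, with classes in place of edges: $V_K$ has $B(n)-w$ classes, and $V$ has $J$ more.

For a generic real weight $\omega$ on the variables, the \emph{initial graph} $\Gamma_\omega$ consists of the lightest monomial in each class. We call $\omega$ \emph{adapted} to $K$ if every quadratic monomial inside $K$ is heavier than every other one.
\end{defn}

If $\omega$ is adapted to $K$, then the part of $\Gamma_\omega$ inside $K$ is an initial graph of $V_K$, and all initial graphs of $V_K$ arise this way. The adapted weights form an open convex set, and a weight can be adapted to both $K$ and $K\cup v$. Since two coprime monomials are determined by their quotient, distinct pairs of monomials within classes tie on distinct hyperplanes. Therefore \emph{along a generic path of weights, $\Gamma_\omega$ changes one edge at a time.}

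\begin{lemma}\label{l:binomial}
Let $V$ be a binomial space with $r$ classes.
\begin{enumerate}[(a)]
\item We have $b(n,w)\le\tau(V_K)\le\tau(V)\le\tau(\Gamma_\omega)$.
\item If $V_{K\cup v}$ has $d$ more classes than $V_K$, then $\tau(V_{K\cup v})\ge b(n,w)+B(d)-w$.
\item If there are at least $n$ variables and every initial graph has more than $\up r2-Q(\mu)$ triangles, then some $n$-set has defect less than $\lfloor\mu/2\rfloor$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (a) come from $\dim V_K=w$, passage to a quotient, and Gr\"obner degeneration. In (b), $V_{K\cup v}$ is spanned by $w$ quadrics and $vW$, where $W$ is a space of $n+1-d$ linear forms. Its multiples in degree $3$ thus span a space of dimension at most $w(n+1)+B(n+1)-B(d)$. For~(c), apply Lemma~\ref{l:stable} to one initial graph to obtain $K$, and then move $\omega$ to a weight adapted to $K$. The defect of $K$ in $\Gamma_\omega$ changes by at most $1$ at a time, and by \eqref{eq:top} it never equals $\lfloor\mu/2\rfloor$.
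\end{proof}

Let $h_d$ be the number of Ap\'ery elements of $S$ whose longest factorization has length $d$, so that $r=\sum_{d\ge2}h_d$. The factorization sets of the elements counted by $h_2$ are the classes of a binomial space $V$.

\begin{lemma}\label{l:sandwich}
We have $\tau(V)\le\tau(S)\le\tau(V)+\sum_{d\ge3}\up{h_d}2$.
\end{lemma}

\begin{proof}
Let $I^*$ be the ideal of lowest-degree forms of $I$. Then $P/I^*$ has Hilbert function $(h_d)$, and $I_2^*=V$ has dimension $\binom e2-h_2$. The kernel $(I\cap\mm^3)/\mm I$ of $I/\mm I\to V$ surjects onto $I_3^*/P_1V$, which has dimension $\tau(V)-h_3$. This gives the lower bound. For the upper bound, $\eta(S)$ is at most the number of generators of $I^*$. There are $\binom e2-h_2$ in degree $2$, $\tau(V)-h_3$ in degree $3$, and at most $\up{h_d}d-h_{d+1}$ in degree $d+1\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
For each $d\ge3$, take a graph $G_d$ on new vertices with $h_d$ edges and $\up{h_d}2$ triangles. Enlarge $V$ to a binomial space $V^+$ by making each new edge a class. Then $V^+$ has $r$ classes, and by Lemma~\ref{l:sandwich} each of its initial graphs has at least $\tau(S)\ge0$ triangles.

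We may assume $\tau(S)>\up r2-Q(M)$. Take $(n,\mu)=(t,u)$ if $u\ge s$, and $(n,\mu)=(t+1,s)$ otherwise. Lemma~\ref{l:binomial}(c) gives an $n$-set $K$ of defect $k<\lfloor M/2\rfloor$ in $V^+$. With $N=t-M+k$, we have $(w,J)=(k,N)$ in the first case and $(w,J)=(N+1,k)$ in the second. In both, $w<n-1$ and $J<t$.

We claim $K$ consists of original variables. Since $w<n-1$, it lies entirely among the original variables or entirely in one $G_d$. In the latter case $h_d\ge r-J$ and $h_{d-1}\le J$, so Macaulay's theorem gives $r\le J+\up J2\le J+B(J)<B(t)$, which is false. This proves the claim, and hence $\tau(S)\ge\tau(V_K)\ge b(n,w)$. By \eqref{eq:top}, the number
\[
\ell=\up r2-k(M-k)-\tau(S)=b(n,w)+\tbinom w2+B(J)-\tau(S)
\]
therefore lies in $[0,\binom w2+B(J)]=[0,B(N)+B(k-\varepsilon)]$. We must show $\ell\in L_k$, and may assume $\ell<Q(N)$.

\emph{Case $u\ge s$.} Here $J=N\ge2$. By Lemma~\ref{l:upper}(b), for each $\omega$ adapted to $K$,
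\begin{equation}\label{eq:outside}
\text{more than $B(\lceil J/2\rceil)+B(\lfloor J/2\rfloor)$ triangles of $\Gamma_\omega$ are not inside $K$.}
\end{equation}
Fix such an $\omega$, and successively delete vertices outside $K$ whose current degree is at most $\lceil J/2\rceil$. By \eqref{eq:outside}, Lemma~\ref{l:upper}(a) and convexity, some vertex $v\notin K$ survives. Two survivors would account for more than $J$ edges, so $v$ is the only one, and its degree inside $K\cup v$ exceeds $\lceil J/2\rceil$.

Now move $\omega$, keeping it adapted to $K$, until it is also adapted to $K\cup v$. By \eqref{eq:outside}, the degree of $v$ inside $K\cup v$ never equals $\lceil J/2\rceil$. So $V^+_{K\cup v}$ has $d>\lceil J/2\rceil$ more classes than $V_K$. As $d\ge2$, the variable $v$ is original. With $l=J-d<\lfloor N/2\rfloor$, Lemmas~\ref{l:upper} and~\ref{l:binomial} give
\[
b(n,w)+B(d)-w\le\tau(S)\le b(n,w)+\tbinom w2+B(d)+B(l).
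\]

\emph{Case $u<s$.} The space $V_K$ has $r'=B(t)+(t-N)$ classes, and $\up{(r')}2=b(n,w)+\binom w2$. Each of its initial graphs has at least $\tau(S)-B(J)>\up{(r')}2-Q(N)$ triangles. Apply Lemma~\ref{l:binomial}(c) to $V_K$ with the pair $(t,N)$. We obtain $v\in K$ such that $V_{K\setminus v}$ has $B(t)-l$ classes, with $l<\lfloor N/2\rfloor$. Use a weight adapted to both $K\setminus v$ and $K$. Then Lemmas~\ref{l:upper} and~\ref{l:binomial}, with \eqref{eq:identity}, give
\[
b(n,w)+\tbinom{w-l}2\le\tau(S)\le b(n,w)+\tbinom{w-l}2+B(l)+B(J).
\]

In each case, the displayed inequalities say that $0\le\ell-l(N-l)\le B(k)+B(l)$.
\end{proof}

\section{Attaining the remaining cardinalities}\label{sec:construct}

In this section, we show that Theorem~\ref{t:gaps} is best possible. Call $\tau$ \emph{constructible for $r$} if there is a graph $\Gamma$ with at most $t+2$ vertices and $r-g$ edges, where $g\ge0$, such that $\tau(\Gamma)\le\tau\le\tau(\Gamma)+g$. We call $g$ the number of \emph{spare} edges.

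\begin{lemma}\label{l:constructible}
Every element of $T_r$ is constructible for $r$.
\end{lemma}

\begin{proof}
Start with all quadratic monomials in $n$ variables, and remove a set $H$ of $w$ of them. Write the number of remaining triangles as $b+\lambda$, where $b=b(n,w)$. A \emph{star of size $c$} is a set $\{z^2,zy_1,\dots,zy_{c-1}\}$, with center $z$ and leaves $y_i$. Our $H$ will be a union of stars, so at least $n-w$ vertices are \emph{untouched} by it.

A star of size $c$ contributes $\binom c2$ to $\lambda$, and contributions of vertex-disjoint stars add. Two stars sharing only $h$ leaves contribute $h$ more. If instead the center of a star of size $c'$ is a leaf of another star, and they share nothing else, they contribute $c'$ more. Finally, a new loopless vertex with $j$ neighbors, among which there are $h$ non-edges, adds $B(j)-h$ triangles.

We give two constructions. In each, we write a value as $\up r2-k(\mu-k)-\ell$, as in \eqref{eq:top}.

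\emph{Construction I.} Let $2k\le s$, and take $(n,\mu)=(t+1,s)$, $N=u+k$, $w=N+1$ and $J=k$. At least $k$ vertices are untouched. Suppose $0\le l<c$ and $c+l\le w$. Let $H$ consist of a star of size $c$, a star of size $c'\le l$, and isolated loops. Varying $c'$ and the overlap of the two stars gives every $\lambda\in\binom c2+[0,B(l)]$.

Add a vertex with $j\le k$ neighbors. Choose them among the first center, its leaves other than the second center, and the untouched vertices. This gives any $h\le\min(j,c-1)$, so all of
\[
b+\tbinom c2+B(j)+[-\min(j,c-1),B(l)]
\]
is constructible. If $c=w-l$ with $l\le\lfloor N/2\rfloor$, then $j-\min(j,c-1)\le l$, so these intervals leave no gaps as $j$ varies. We obtain all $\ell\in l(N-l)+[0,B(k)+B(l)]$. Taking instead $j=0$ and $l=c-1$ for $c\le\lceil N/2\rceil$ gives all $\lambda<\binom{w-\lfloor N/2\rfloor}2$. Together with the case $l=\lfloor N/2\rfloor$, this covers $\ell\in[Q(N),B(N)+B(k)]$.

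\emph{Construction II.} Let $2k\le u$, and take $(n,\mu)=(t,u)$, $w=k$ and $J=N=s+k$. At least $J$ vertices are untouched. Let $H$ consist of a star of size $c\le w$ and isolated loops. Add a vertex $v$ with $d\le J$ neighbors; any $h\le\min(d,w)$ can be arranged. Varying $h$ and using the $J-d$ spare edges sweeps out an interval of length at least $w$, which bridges consecutive values of $\binom c2$. Hence all of
\[
I_d=b+B(d)+\big[-\min(d,w),\tbinom w2+J-d\big]
\]
is constructible.

If $l=J-d\le d$, take $c=w$ and $h=0$, and add a second vertex with $j\le l$ neighbors. Choose them among $v$, its neighbors, and its untouched non-neighbors, so that they contain any prescribed number of non-edges from $0$ to $j$. This extends $I_d$ upward to $b+B(d)+\binom w2+B(l)$, where $\ell=l(N-l)$. Moreover $b\in I_0$, and $I_{d-1}\cup I_d$ is an interval whenever $d\le w$ or $d\le\lceil J/2\rceil$. So among the values $\ell\le B(N)+B(k-1)$, we obtain all $\ell\ge Q(N)$, and all $\ell\in l(N-l)+[0,B(k)+B(l)]$ for each $l<\lfloor N/2\rfloor$.

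Construction II when $u\ge s$, and Construction I when $u<s$, thus give the parts of $T_r$ indexed by the sets $L_k$. The other construction, with $k=0$, gives $\up r2-[Q(M),B(M)]$. For the smaller values, induct on $r$. Passing to $r-1$ lowers $\up r2$ by at most $M$ and raises $M$ by at most $1$. Adding a spare edge therefore shows that $[0,\up r2-M-Q(M+1)+1]$ is constructible. This suffices, since $M+Q(M+1)-1\le B(M)+1$.
\end{proof}

Sets with distinct pairwise sums were used in \cite{MS} to attain the bound of \cite{ERV}. The next lemma develops that idea.

\begin{lemma}\label{l:realize}
Let $\Gamma$ have $\nu\ge1$ vertices and $r-g$ edges, where $g\ge0$. For each $e\ge34\nu^2$, some numerical semigroup of embedding dimension $e$ and multiplicity $m=e+r$ has $\tau(S)=\tau(\Gamma)+g$.
\end{lemma}

\begin{proof}
Let $L=8\nu^2$ and $G=g+1$, so that $m-G>4L$. By \cite{ET} and Bertrand's postulate, there are $a_1,\dots,a_\nu\in[L+1,2L]$ whose sums $a_j+a_k$, for $j\le k$, are distinct. Represent $\ZZ_m$ by $[G+1-m,G]$, and define
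\[
f(i)=\begin{cases}
8i&\text{if }0\le i\le G,\\
4G+2&\text{if }i=-a_j\text{ for some }j,\\
4G+3&\text{for all other }i\in[-2L,-1],\\
8G+4&\text{if }i=-a_j-a_k\text{ for an edge }x_jx_k,\\
8G+3&\text{for all other }i.
\end{cases}
\]
We claim $f(i)+f(j)\ge f(i+j)$ for nonzero $i,j$, with equality only if $i,j$ are positive with sum at most $G$, or $-i,-j$ label the ends of an edge. Since $6\le f\le8G+4$ away from $0$, this is clear unless $i\in[1,G]$ and $j\in[-2L,-1]$, or vice versa. In that case $f(i+j)\le\max(4G+3,8i-8)<f(i)+f(j)$.

Changing representatives alters $i+j$ by at most $m$. So the numbers $\alpha_i=2mf(i)+i$ satisfy $\alpha_i+\alpha_j\ge\alpha_{i+j}$, with equality in exactly those two cases. They therefore form the Ap\'ery set of a numerical semigroup of multiplicity $m$. Its $r$ nonzero non-atoms are $2\alpha_1,\dots,G\alpha_1$ and one element for each edge, and all factor uniquely. The generators of $I$ are the quadratic monomials that are not factorizations of these elements, the triangles of $\Gamma$, and, if $g\ge1$, one higher power of the variable of $\alpha_1$. Thus $\eta=\binom e2-(r-g)+\tau(\Gamma)$.
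\end{proof}

\begin{thm}\label{t:main}
There are absolute constants $c$ and $m_0$ with the following properties.
\begin{enumerate}[(a)]
\item If $e\ge c(r+1)$, the values of $\eta$ in embedding dimension $e$ and multiplicity $e+r$ are exactly the elements of $\binom e2-r+T_r$.
\item If $m\ge m_0$, the values of $\eta$ in multiplicity $m$ are exactly the positive integers in $\bigcup_{r=0}^{m-2}\big(\binom{m-r}2-r+T_r\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{t:gaps}, no other values occur. Fix $r_0$ and $\tau\in T_{r_0}$, and take $\Gamma$ from Lemma~\ref{l:constructible}. Keep $\tau-\tau(\Gamma)$ of the spare edges, and place the rest in a loopless bipartite graph on $O(\sqrt{r_0})$ new vertices. This creates no triangles. By Lemma~\ref{l:realize}, for a suitable $c\ge1$,
\begin{equation}\label{eq:attain}
\tbinom e2-r_0+\tau\text{ is attained whenever $e\ge c(r_0+1)$ and $m\ge e+r_0$.}
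\end{equation}
This proves (a).

Now let $m$ be large. Since $\up r2=\frac{\sqrt2}3r^{3/2}+O(r)$ and $Q(M)=O(r)$, we can choose $r_0=O(m^{2/3})$ with $[0,r_0+m]\subseteq T_{r_0}$. By \eqref{eq:attain}, all of $[\binom e2,\binom e2+m]$ is attained for $m/2\le e\le m-r_0$. By \cite[Theorem~4.2]{EHOOP}, $\binom e2-j$ is attained whenever $e\ge4$ and $0\le j\le\min(e-2,m-e)$, and this covers $[4,\binom{\lfloor m/2\rfloor+1}2]$. The values $1,2,3$ are attained by $\langle m,p\rangle$ and the gluings $\langle m,2p,3p\rangle$ and $\langle m,4p,5p,6p\rangle$, for a prime $p>m$. So all of $[1,\binom{m-r_0}2]$ is attained.

This interval contains the positive elements of every term of the union with $r>m/(3c)$, since $\up r2\le m^{3/2}$. The other terms are attained by (a).
\end{proof}

\begin{cor}
The number of integers in $[1,\binom m2]$ that are not attained in multiplicity $m$ is $\frac35(\frac92)^{1/3}m^{5/3}+O(m^{4/3})$.
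\end{cor}

\begin{proof}
Let $b_r=\binom{m-r}2-r$, so that $b_{r-1}-b_r=m-r+1$. By the preceding proof, each missing value lies in some $[b_r,b_{r-1}-1]$ with $r\le r_0$. The largest element $b_r+\up r2$ of the $r$-th term decreases with $r$ for $r\le m/2$, and later terms lie far lower. So this interval has $\max(0,m-\frac{\sqrt2}3r^{3/2})+O(m^{2/3})$ missing values. Now sum over $r$.
\end{proof}

\section{Betti numbers in fixed embedding dimension}\label{sec:fixed}

We turn to the opposite regime, in which $e$ is fixed and $m$ grows.

\begin{thm}\label{t:fixed}
For each $e\ge4$ there are constants $c_1,c_2>0$ such that, for all large $m$ and all $1\le i\le e-1$,
\[
c_1m^{(e-3)/(e-2)}\le\max_S\beta_i(S)\le c_2m^{(e-3)/(e-2)},
\]
where $S$ ranges over the numerical semigroups of embedding dimension $e$ and multiplicity $m$.
\end{thm}

\begin{proof}
For the upper bound, let $k=e-1$, and let $D\subset\NN^k$ be a staircase of $S$. By \cite[Theorem~1.34]{MiS}, the Betti numbers of $\operatorname{in}I$ in multidegree $b$ are the dimensions of the reduced homology groups of
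\[
\Delta_b=\{F\subseteq[1,k]:b-\mathbf e_F\in\NN^k\setminus D\},
\]
where $\mathbf e_F$ is the indicator vector of $F$. By \eqref{eq:semicont}, it suffices to count the $b$ for which $\Delta_b$ has homology. Such a complex is not a cone, which has two consequences. First, $a=b-\mathbf e_{\supp(b)}\in D$. Second, for each $i$ there is $F_i\in\Delta_b$ with $F_i\cup i\notin\Delta_b$. Then $b_i$ is the height at which the line in direction $i$ through $b-\mathbf e_{F_i}$ leaves $D$. So $b_i$ is determined by $F_i$ and the other coordinates of $b$.

Let $b_i$ be a largest coordinate, and choose a corner $v\le b-\mathbf e_{F_i}$. Necessarily $v_i=b_i$. If $v_j=0$ for some $j$, then replacing the $j$-th coordinate of $b-\mathbf e_{F_i}$ by $0$ does not change the height just described. Otherwise $v$ is the unique corner of full support (Lemma~\ref{l:corner}), and we take any $j\ne i$. Either way, $b_i$ is determined without knowing $b_j$, and then $b_j$ is determined.

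Thus the multidegrees split into boundedly many families, according to $i$, $j$, $F_i$, $F_j$, $\supp(b)$ and which alternative holds. Within a family, $b$ is determined by the vector $a'\in\NN^{k-2}$ obtained from $a$ by deleting coordinates $i$ and $j$. Since $a_i\ge\max a'$, at least $\max a'+1$ points of $D$ project to $a'$. In a family of size $R$, at least half of the vectors have $\max a'+1\ge(R/2)^{1/(k-2)}$. Hence $m\ge(R/2)^{(k-1)/(k-2)}$, as required.

For the lower bound, let $d=e-2$, and let $N\ge2$ be the largest integer with $2N^d\le m$. Put $q=\lceil m/N\rceil$ and $\omega=N^{d-2}+1$, so that $N\omega\le m/N$. Let $a_1=0$ and $a_i=N^{i-2}$ for $2\le i\le d$, and define
\[
S=\langle m,\,m+1,\,n_1,\dots,n_d\rangle,\qquad n_i=\omega m+q+a_i.
\]
For $z\in\NN^d$, write $n(z)=\sum z_in_i$ and $a(z)=\sum z_ia_i$.

We claim that if $|z|=j<N$, then $n(z)$ has only one factorization. Indeed, $jq+a(z)\le j(m/N+\omega)<m$. So if $n(z)=fm+g(m+1)+n(z')$, then $f+g+|z'|\omega\le j\omega$. If $|z'|<j$, then also $g+|z'|q+a(z')\le j\omega+|z'|q<jq$, and the right-hand side is too small. Hence $|z'|=j$, $f=g=0$ and $a(z')=a(z)$. Uniqueness of base-$N$ expansions gives $z'=z$. In particular, $n(z)\in\Ap(S)$, and $S$ has embedding dimension $e$.

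If $|z|=N$, then $g=Nq-m+a(z)$ lies in $[0,N\omega-1]$, and
\[
n(z)=g(m+1)+(N\omega+1-g)m\notin\Ap(S).
\]
So the variables of $n_1,\dots,n_d$ generate a subalgebra $A'=\Bbbk[x_1,\dots,x_d]/(x_1,\dots,x_d)^N$ of $A$, and killing the variable of $m+1$ retracts $A$ onto $A'$. The Koszul homology of $A'$ is therefore a summand of that of $A$. For $1\le i\le d$, this gives
\[
\beta_i(S)\ge\beta_i(A')=\tbinom{N+d-1}{d-i}\tbinom{N+i-2}{i-1}.
\]
Lastly, for $|z|=N-1$, adding $m+1$ to $n(z)$ as often as possible within $\Ap(S)$ yields a maximal Ap\'ery element. These elements are distinct by the claim, so $\beta_{d+1}(S)\ge\binom{N+d-2}{d-1}$. All of these bounds have order $N^{d-1}$.
\end{proof}

\begin{remark}
The general bound on the type considered in \cite{MS} has order $m^{(e-2)/(e-1)}$. By Theorem~\ref{t:fixed}, it is not attained for fixed $e\ge4$ and large $m$, which proves \cite[Conjecture~5.3]{MS}.
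\end{remark}

\section{The sharp bound in embedding dimension four}\label{sec:four}

For $e=4$, every $\eta\ge6$ with $(\eta-2)^2\le4m$ is attained \cite[Theorem~6.3]{EHOOP}. We prove the converse, which is \cite[Conjecture~7.1]{EHOOP}.

\begin{thm}\label{t:four}
If $S$ has embedding dimension $4$, then $\eta(S)\le2+2\sqrt m$.
\end{thm}

\begin{notation}
The letters of this section are independent of the earlier ones. Fix a staircase $D$ in variables $x,y,z$, with pure power corners $x^X,y^Y,z^Z$. Let $p\ge q\ge r$ count the corners with support $\{x,y\}$, $\{x,z\}$ and $\{y,z\}$, respectively. Let $\epsilon\le1$ count the corners of full support. Put $n=p+q+r$ and $\delta=p-q$, so that $\eta(S)\le n+\epsilon+3$ by \eqref{eq:semicont}.
\end{notation}

We describe the $xy$-plane; the other two are analogous. By Lemma~\ref{l:corner}, its $p$ corners satisfy $x^{a_i}y^{b_i}\equiv z^{c_i}$, with $a_i$ increasing, $b_i$ decreasing, and the $c_i\in[\epsilon,Z-1]$ distinct. Each has degree at least $p+1$, and $X,Y\ge p+1$.

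The set $D$ contains the $\binom p2$ monomials $x^{a_i}y^{b_j}$ with $i<j$. Let $\kappa_{xy}$ count its other elements with support $\{x,y\}$, and let $\kappa=\kappa_{xy}+\kappa_{xz}+\kappa_{yz}$. If $U$ counts the elements of full support, then
\begin{equation}\label{eq:volume}
m=X+Y+Z-2+\tbinom p2+\tbinom q2+\tbinom r2+\kappa+U.
\end{equation}

Call the step from corner $i$ to corner $i+1$ a \emph{unit step} if $a_{i+1}-a_i=b_i-b_{i+1}=1$. If $a_{i+1}-a_i\ge2$, then $D$ contains $x^{a_i+1}y^{b_j}$ for all $j>i$, and symmetrically if $b_i-b_{i+1}\ge2$. So a non-unit step contributes at least $\min(i,p-i)$ to $\kappa_{xy}$. In particular,
\begin{equation}\label{eq:nounit}
\kappa_{xy}\ge\lfloor p^2/4\rfloor\quad\text{if the $xy$-plane has no unit step.}
\end{equation}
With $s=|c_{i+1}-c_i|$, a unit step gives either $x\equiv yz^s$ (\emph{type $x$}, when $c_{i+1}>c_i$) or $y\equiv xz^s$ (\emph{type $y$}). The right-hand side then lies outside $D$, so $s\ge q$ in type $y$.

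\begin{lemma}\label{l:steps}
Suppose $xy,xz,yz\in D$. The $xy$- and $xz$-planes cannot both have a step of type $x$. If $\epsilon=1$, they cannot have steps of types $y$ and $z$, respectively.
\end{lemma}

\begin{proof}
If $x\equiv yz^s\equiv zy^t$, then $s,t\ge2$, and $z^{s-1}\equiv y^{t-1}$ are distinct elements of $D$. If $y\equiv xz^s$ and $z\equiv xy^t$, then $y^{t+1}\equiv z^{s+1}$. Both of these lie in $D$ when $\epsilon=1$, as then $s\le Z-2$ and $t\le Y-2$.
\end{proof}

\begin{lemma}\label{l:full}
Suppose $r\ge1$ and $x^\alpha y^\beta z^\gamma$ is a corner of full support.
\begin{enumerate}[(a)]
\item We have $\alpha+\beta+\gamma\ge p+2$.
\item We have $\kappa_{xy}\ge1$ and $X+Y\ge2p+3$, and likewise in the other planes.
\item If $q\ge4$, then $\kappa\ge q+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $x^\alpha y^\beta z^\gamma\equiv1$. If $a_i\ge\alpha$ and $b_i\ge\beta$, then $z^{c_i+\gamma}\equiv x^{a_i-\alpha}y^{b_i-\beta}\in D$, so $c_i\ge Z-\gamma$. At most $\gamma$ corners are of this kind, and at most $(\alpha-1)+(\beta-1)$ are not. This proves (a).

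Suppose the $xy$-plane has a step of type $x$, say $x\equiv yz^s$. Since $yz^\gamma\in D$, we have $s>\gamma$. Then $x^{\alpha+1}y^{\beta-1}\equiv z^{s-\gamma}$, so $x^{\alpha+1}y^{\beta-1}\notin D$, while $x^\alpha y^\beta\in D$. Hence each corner has either $a_i\le\alpha$ and $b_i>\beta$, or $a_i>\alpha$ and $b_i<\beta$. It follows that $\alpha+\beta\ge p+1$. Also no $b_i$ equals $\beta$, so the monomials $x^iy^\beta$ for $1\le i\le\alpha$ show that $\kappa_{xy}\ge\alpha$. Symmetrically, a step of type $y$ gives $\alpha+\beta\ge p+1$ and $\kappa_{xy}\ge\beta$.

Together with \eqref{eq:nounit}, and the fact that $xy\in D$ when $p=1$, this shows $\kappa_{xy}\ge1$. If $X=Y=p+1$, then every corner in the plane has degree $p+1$ and $\kappa_{xy}=0$. This proves (b).

For (c), it suffices by (b) to show $\kappa_{xy}+\kappa_{xz}\ge q+1$. If one of these planes has no unit step, the sum is at least $\lfloor q^2/4\rfloor+1$. Otherwise, by Lemma~\ref{l:steps}, the types are $(x,z)$ or $(y,x)$. The sum is then at least $\alpha+\gamma\ge q+1$ or $\beta+\alpha\ge p+1$.
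\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
The bound was verified by computer for $m\le42$ in \cite{EHOOP}. A counterexample with $m\ge43$ has $\eta\ge16$. So it suffices to prove $4m\ge(n+\epsilon+1)^2$ when $n+\epsilon\ge13$.

If $r+\epsilon\le1$, then \eqref{eq:volume} gives $4m\ge(p+q+2)^2+\delta^2+2\delta$, and we are done. So assume $r+\epsilon\ge2$. Then $r\ge1$ and $xy,xz,yz\in D$.

By Lemma~\ref{l:full}(a), $D$ contains $x^iy^jz^k$ whenever $i,j,k\ge1$, $j+k\le r$, $i+k\le q$ and $i+j+k\le p+1$. Counting these according to $\sigma=j+k$, we find that $W=U-q(r-1)$ satisfies
\[
W\ge\sum_{\sigma=2}^r\big((\sigma-2)(q-\sigma)-1\big)+\min(\delta,1)\binom{r-1}2.
\]
Since $n\ge12$, this has the following consequences.
\begin{itemize}
\item If $r=1$, then $W\ge0$. If $r=2$ or $q\le3$, then $W\ge-1$.
\item If $q\ge4$ and $r\ge3$, then $W\ge0$, except that $W\ge-2$ for $p=q=r=4$. If also $\delta\ge1$ and $(q,r)\ne(4,3)$, then $W\ge1$.
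\end{itemize}
Note also that $\delta-r=n-2q-2r\ge n-12$ when $q\le3$.

\emph{Case $\epsilon=0$.} Here $n\ge13$. With $E=X+Y+Z-(2p+q+3)\ge0$, equation \eqref{eq:volume} becomes
\[
4m-(n+1)^2=(\delta-r+2)^2-1+4(W+\kappa+E).
\]
If $q\le3$, the square is at least $9$, which suffices. If $q\ge4$ and $r\ge3$, then $W\ge0$. The square vanishes only if $\delta=r-2$, and then $W\ge1$, because $(p,q,r)=(5,4,3)$ has $n=12$.

If $q\ge4$ and $r=2$, it suffices to show that $\kappa+E\ge1$, and that $\kappa+E\ge2$ when $\delta=0$. A non-unit step in the $xy$- or $xz$-plane gives $\kappa\ge1$, and also $E\ge1$ when $\delta=0$. If there is none, then by Lemma~\ref{l:steps} either all steps in the $xy$-plane have type $y$, or all steps in the $xz$-plane have type $z$. Accordingly $Z>(p-1)q$ or $Y>(q-1)p$, so $E\ge2$.

\emph{Case $\epsilon=1$.} Now $Z\ge p+1$, so Lemma~\ref{l:full}(b) gives $E'=X+Y+Z-(3p+4)\ge0$. Equation \eqref{eq:volume} becomes
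\[
4m-(n+2)^2=(\delta-r+3)^2-5+4(W+\kappa-q+E').
\]
If $q\le3$, then $\kappa\ge3\ge q$ and the square is at least $9$, which suffices. If $q\ge4$, then by Lemma~\ref{l:full}(c) the right-hand side is at least
\[
(\delta-r+3)^2+3+4(W+E').
\]
This is non-negative if $W\ge0$. It is also non-negative if $r=2$, since the square is then positive. In the last case $p=q=r=4$, the square is $1$, and Lemma~\ref{l:full}(b) in all three planes gives $X+Y+Z\ge17$. So $E'\ge1$, and the proof is complete.
\end{proof}

We close with two problems that remain open.

\begin{question}
Does Theorem~\ref{t:main}(b) hold for every $m\ge2$? For $e\ge5$, what is the optimal constant in the upper bound of Theorem~\ref{t:fixed} when $i=1$?
\end{question}

\end{document}
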